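\documentclass[aps,pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{Bounds on the full distribution of work for quantum Otto engines with finite-time thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quantum Otto engine with a qubit as working fluid, we prove that the output work, divided by its mean, dominates the input heat, divided by its mean, in convex order. The known lower bound on the ratio of work and heat variances is the quadratic case of this statement, which also orders the higher absolute moments and the large-deviation rate functions. The result holds for arbitrary driving, isochores of any duration and any number of cycles, whether or not coherence survives between the strokes. It follows from a correlation inequality for fermionic Gaussian states. For completely thermalizing isochores, we prove the same ordering for the harmonic oscillator, for any spin and for trapped scale-invariant gases. With finite-time isochores, the oscillator still obeys the variance bound if its energy is monitored. An explicit cycle shows that it can violate the bound if it is not.
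\end{abstract}
\maketitle

\section{Introduction}

The second law limits the average efficiency of a heat engine. For a microscopic engine the average is only part of the description, because work and heat vary strongly from run to run. Fluctuation theorems constrain their joint distribution \cite{Esposito,Campisi}, and thermodynamic uncertainty relations bound the precision of each by the entropy production \cite{Barato,Pietzonka}. A different kind of constraint compares the output of an engine directly with its input. In linear response, the ratio $\eta^{(2)}$ of the work variance to the input-heat variance of a steady-state engine is at least the square of the average efficiency \cite{Universal},
\be
\eta^{(2)}\ge \av{\eta}^2 .
\label{known}
\ee

Saryal and Agarwalla \cite{SA} proved Eq.~(\ref{known}) far from equilibrium for a qubit Otto engine with mutually time-reversed work strokes. They also gave numerical evidence for it for the harmonic oscillator. Mohanta \emph{et al.} \cite{Mohanta} sharpened the qubit result by replacing $\av{\eta}$ with the Otto efficiency. They allowed asymmetric strokes, summing the variances over the forward and reversed cycles, and examined the oscillator as well. El Makouri \emph{et al.} \cite{Makouri} obtained the sharper bound with one bath replaced by a unital channel, and found that its analogues for the third and fourth cumulants fail. For general many-body fluids, Eq.~(\ref{known}) is known in linear response \cite{NEGF}. Outside that regime it can fail for a pair of thermoelectric engines \cite{Gerry}.

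These bounds concern variances only. The Otto-cycle proofs also assume that the fluid thermalizes completely, so that no memory is carried from one cycle to the next. A cycle of finite period keeps both population memory and coherence. For such cycles, violations of fluctuation bounds have been reported when the statistics are reconstructed with a dynamic Bayesian network \cite{Aguilar}; see also Ref.~\cite{Damas}.

In this paper we remove both restrictions for the qubit, with heat defined by counting the quanta exchanged with the baths. We show that every convex measure of spread is at least as large for the normalized work as for the normalized heat. This holds for any durations of the four strokes, with or without coherence. We then determine how much of this statement carries over to the oscillator. To our knowledge, neither the ordering of the distributions nor the bounds for incomplete thermalization have been obtained before.

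The paper is organized as follows. We first define the cycle and its counting statistics. We then present the result for the qubit. Next we treat the oscillator and related fluids in three settings: complete thermalization, monitored finite-time isochores and unmonitored finite-time isochores. We close with a summary. The longer proofs are given in the appendices.

\section{Quantum Otto cycle with finite-time isochores}

We set $\hbar=k_B=1$. The working fluid has Hamiltonian $\omega_0\hat k$ on the cold isochore and $\omega_\tau\hat k$ on the hot one, with $\omega_\tau>\omega_0>0$. Any change of eigenbasis is absorbed into the work strokes. We write $\hat n=\hat a^\dagger\hat a$. For the qubit $\hat a=\sigma_-$ and $\hat k=\hat n-1/2$. For the oscillator $\hat a$ is the annihilation operator and $\hat k=\hat n+1/2$. A cycle has four strokes.

(i) \emph{Unitary expansion stroke} ($A\to B$). The level spacing is changed from $\omega_0$ to $\omega_\tau$, producing a unitary $U_1$. For the qubit $U_1$ is arbitrary. For the oscillator it is generated by an arbitrary frequency protocol $\omega(t)$.

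(ii) \emph{Isochoric heating stroke} ($B\to C$). For an arbitrary time, the fluid evolves according to
\be
\dot\rho=-i[\omega\hat n,\rho]+\Gamma_\uparrow\mathcal D[\hat a^\dagger]\rho+\Gamma_\downarrow\mathcal D[\hat a]\rho,
\qquad \Gamma_\uparrow/\Gamma_\downarrow=e^{-\beta\omega},
\label{master}
\ee
with $(\omega,\beta)=(\omega_\tau,\beta_h)$ and $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$.

(iii) \emph{Unitary compression stroke} ($C\to D$). The spacing returns to $\omega_0$ under a unitary $U_2$, which need not be related to $U_1$.

(iv) \emph{Isochoric cooling stroke} ($D\to A$). Equation (\ref{master}) acts with $(\omega,\beta)=(\omega_0,\beta_c)$, again for an arbitrary time.

\emph{Joint statistics of work and input heat.} Consider a run of $M$ cycles. We measure $\hat n$ at the start and at the end, with results $n_{\rm in}$ and $n_{\rm fin}$. We also record the net numbers $J$ and $J_c$ of quanta absorbed from the hot and cold baths, that is, upward minus downward jumps \cite{Esposito}. The input heat and the output work are
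\be
q_h=\omega_\tau J,\qquad W=\omega_\tau J+\omega_0J_c-\omega_0(n_{\rm fin}-n_{\rm in}).
\ee
The net number of quanta created by the drive is $F=n_{\rm fin}-n_{\rm in}-J-J_c$. In every run,
\be
W=\eta_O\,q_h-\omega_0F,\qquad \eta_O=1-\omega_0/\omega_\tau ,
\label{split}
\ee
where $\eta_O$ is the Otto efficiency.

We call the cycle \emph{monitored} if the energy of the fluid is also measured at every corner $A,B,C,D$. In an unmonitored cycle, coherence passes from one stroke to the next. The two coincide for \emph{complete thermalization}, the limit of infinitely long isochores. In that limit, one cycle started from the cold Gibbs state has the joint distribution used in Ref.~\cite{SA}, where the work is denoted by $w=-W$.

The engine regime is $\av W>0$, $\av{q_h}>0$. We write $\delta X=X-\av X$ and $\av{X^2}_c=\av{(\delta X)^2}$, and define
\be
\av\eta=\frac{\av W}{\av{q_h}},\qquad \eta^{(2)}=\frac{\av{W^2}_c}{\av{q_h^2}_c}.
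\ee

\emph{Convex order.} We write $X\succeq Y$ if $\av{\varphi(X)}\ge\av{\varphi(Y)}$ for every convex function $\varphi$ \cite{Shaked}. We will use one elementary rule. If $Z$ has zero mean conditionally on $X$, then
\be
X+bZ\succeq X+aZ\qquad\text{for } 0\le a\le b .
\label{contract}
\ee
Indeed, $\av{\varphi(X+tZ)}$ is convex in $t$, and by Jensen's inequality it is smallest at $t=0$.

\section{Results}

\subsection{Result I -- Qubit with arbitrary strokes and isochores}

For the qubit, the unitaries and the durations of the isochores may change from cycle to cycle. We also allow any number of dephasing events
\be
\rho\to(1-\epsilon)\rho+\epsilon\,\sigma_{\bf e}\rho\,\sigma_{\bf e},\qquad 0\le\epsilon\le1,
\label{deph}
\ee
about arbitrary axes ${\bf e}$, between strokes or within the work strokes. Any energy they supply counts as work. Monitoring is the case $\epsilon=1/2$ with ${\bf e}$ along the energy axis.

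\medskip
\noindent\emph{For every such run of a qubit, at any temperatures and in any regime of operation,}
\be
\delta W\succeq\eta_O\,\delta q_h .
\label{main1}
\ee
\emph{Suppose also that $\beta_c,\beta_h\ge0$ and that the initial excited population is at most $1/2$. Then, in the engine regime, $\av\eta\le\eta_O$ and}
\be
\frac{W}{\av W}\succeq\frac{q_h}{\av{q_h}} .
\label{main2}
\ee
\medskip

This is the main result of the paper. It rests on two inequalities, proved in Appendices A and B. The first is
\be
\Cov[F,g(J)]\le0\qquad\text{for every nondecreasing function } g .
\label{neg}
\ee
The second is $\av F\ge0$, which holds under the stated conditions on the temperatures and the initial state.

To obtain Eq.~(\ref{main1}), let $\varphi$ be convex with right derivative $\varphi'$. By Eq.~(\ref{split}) and the tangent inequality,
\be
\varphi(\delta W)\ge\varphi(\eta_O\delta q_h)-\omega_0\,\varphi'(\eta_O\delta q_h)\,\delta F .
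\ee
The factor $\varphi'(\eta_O\delta q_h)$ is a nondecreasing function of $J$. Hence the average of the last term, including its sign, is nonnegative by Eq.~(\ref{neg}). This proves Eq.~(\ref{main1}). Next, $\av F\ge0$ gives $\av\eta\le\eta_O$ in the engine regime, so Eq.~(\ref{contract}) yields $\delta W\succeq\av\eta\,\delta q_h$. Dividing by $\av W$ and adding one proves Eq.~(\ref{main2}).

We now list some consequences. The choice $g(J)=J$ in Eq.~(\ref{neg}) gives
\be
\av{W^2}_c\ge\eta_O^2\av{q_h^2}_c+\omega_0^2\av{F^2}_c .
\ee
The lower bounds of Refs.~\cite{SA,Mohanta} therefore hold for cycles of finite period, with no symmetrization over the reversed cycle. Moreover, $\eta^{(2)}=\eta_O^2$ exactly when $F$ does not fluctuate.

The choice $\varphi(x)=|x|^p$ gives, in the engine regime,
\be
\frac{\av{|\delta W|^p}}{\av{|\delta q_h|^p}}\ge\eta_O^{\,p}\ge\av\eta^p\qquad\text{for all real }p\ge1 .
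\label{moments}
\ee
Thus the bound extends to all orders for absolute moments, although it does not for cumulants \cite{Makouri}. The choice $\varphi(x)=\max(y-x,0)$ in Eq.~(\ref{main2}) compares shortfalls. Below any fraction $y$ of the mean, the expected relative shortfall of the work is at least that of the heat.

Exponential functions give $\av{e^{sW}}\ge\av{e^{s\av\eta q_h}}$ for all real $s$. Consider an engine repeating the same cycle, and let $I_W$ and $I_q$ be the Legendre transforms of $\lim_M M^{-1}\ln\av{e^{sW}}$ and $\lim_M M^{-1}\ln\av{e^{sq_h}}$, whenever these limits exist. Then
\be
I_W(\av\eta\,x)\le I_q(x)\qquad\text{for all }x ,
\ee
where $\av\eta$ is the long-time efficiency. On the exponential scale, a given relative deviation of the power is at least as likely as the same relative deviation of the heat current.

The constant $\eta_O$ in Eq.~(\ref{main1}) is optimal at every efficiency. To see this, take one completely thermalizing cycle in which each work stroke flips the qubit with probability $\epsilon$. With $t_c=\tanh(\beta_c\omega_0/2)$ and $t_h=\tanh(\beta_h\omega_\tau/2)$,
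\be
\av J=\tfrac12[(1-2\epsilon)t_c-t_h],\qquad \av F=\epsilon(t_c+t_h).
\ee
Fix $t_c$ and $x>0$, set $t_h=(1-2\epsilon)t_c-2\epsilon x$, and let $\epsilon\to0$. Then $\av{F^2}\to0$, so $\eta^{(2)}\to\eta_O^2$. At the same time $\av\eta\to\eta_O-2\omega_0t_c/(\omega_\tau x)$, which can take any value in $(0,\eta_O)$.

Appendix A treats an arbitrary quadratic fermionic evolution. Result I therefore also holds for a fluid of any number of fermionic modes, with Hamiltonians $\omega_0\hat N$ and $\omega_\tau\hat N$ on the isochores. The initial state is a product of states of the individual modes, and the baths consist of resonant thermal fermionic modes. The drive and the couplings may be arbitrary quadratic Hamiltonians, including pairing terms.

\subsection{Result II -- Harmonic oscillator and related working fluids}

Let $k_A,\dots,k_D$ be the values of $\hat k$ measured at the corners of a cycle. The property of the work strokes that we need is
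\be
\av{k_B\,|\,k_A}=\Q_1k_A,\qquad \av{k_D\,|\,k_C}=\Q_2k_C ,
\label{regress}
\ee
where the brackets denote conditional means. It holds whenever $U_i^\dagger\hat kU_i$ is the sum of $\Q_i\hat k$ and ladder operators of $\hat k$. There are two standard families with this property.

\emph{Oscillator type} ($\hat k>0$, $\Q_i\ge1$). For the oscillator, $U^\dagger\hat aU=\mu\hat a+\nu\hat a^\dagger$ with $|\mu|^2-|\nu|^2=1$. Then $\Q=|\mu|^2+|\nu|^2$ is Husimi's adiabaticity parameter \cite{Husimi}. The same holds for a scale-invariant interacting gas in an isotropic harmonic trap, such as the unitary Fermi gas or the Calogero--Sutherland gas. Its Hamiltonian at all trap frequencies lies in one $su(1,1)$ algebra, with the same structure constants as for a single oscillator \cite{Pitaevskii,Werner,Jaramillo}.

\emph{Spin type} (spectrum symmetric about zero, $|\Q_i|\le1$). For a spin of any length in an arbitrary time-dependent magnetic field, $\hat k=S_z$ and $U_i$ is a rotation. Here $\Q_i$ is the cosine of the angle through which the quantization axis is turned.

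All temperatures below are positive.

\subsection*{(a) Complete thermalization}

Here each isochore resets the fluid to its Gibbs state. The heat is the difference of the energies measured at the two ends of the isochore, and the run starts from the cold Gibbs state.

\medskip
\noindent\emph{For a fluid of either type in the engine regime,}
\be
\delta W\succeq\alpha\,\delta q_h,\qquad
\alpha=1-\frac{\omega_0}{\omega_\tau}\max\Big(\Q_2,\frac1{\Q_1}\Big)\ge\av\eta .
\label{main3}
\ee
\emph{In particular, Eq.~(\ref{main2}) holds.}
\medskip

The proof is in Appendix C. For the oscillator with mutually time-reversed strokes, $\Q_1=\Q_2=\Q$, and the quadratic case reads
\be
\eta^{(2)}\ge(1-\Q\,\omega_0/\omega_\tau)^2\ge\av\eta^2 .
\ee
This proves the inequality observed numerically in Ref.~\cite{SA}. More generally, Eq.~(\ref{moments}) holds with $\alpha$ in place of $\eta_O$, for any spin length or particle number.

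\subsection*{(b) Finite-time isochores with monitoring}

\noindent\emph{Consider a monitored oscillator engine that repeats the same cycle, with isochores of arbitrary nonzero duration. Suppose it is in a stationary regime with finite energy variance. Then $\eta^{(2)}\ge\av\eta^2$ for any number $M$ of consecutive cycles.}
\medskip

The proof, given in Appendix D, includes the correlations between different cycles.

\subsection*{(c) Finite-time isochores without monitoring}

Result I shows that coherence cannot reverse the ordering for a qubit. For the oscillator it can. Take $\omega_\tau=2\omega_0$ and the following cycle:
\begin{itemize}
\item The expansion stroke holds the frequency at $2\sqrt{\omega_0\omega_\tau}$ for a quarter period and then switches to $\omega_\tau$.
\item The hot isochore thermalizes completely.
\item The compression stroke is a sudden quench to $\omega_0$.
\item The cold isochore lasts a whole number of periods and reduces the excess energy by a factor of three.
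\end{itemize}

\noindent\emph{If this cycle is not monitored, its long-time statistics satisfy}
\be
\av\eta\to\frac27,\qquad \eta^{(2)}\to\frac2{29}<\frac4{49}
\qquad\text{as }\beta_h\to0\text{ at fixed }\beta_c .
\label{counter}
\ee
\emph{It is therefore an engine that violates Eq.~(\ref{known}) for all sufficiently hot baths.}
\medskip

The calculation is in Appendix E. At leading order, the work in this cycle draws equally on the two quadratures of the hot state, while the heat draws mostly on one. The heat is therefore the noisier quantity. The effect survives at high temperature, so it is due to the memory of the oscillator phase and is not specifically quantum. Note that the two work strokes in this example are not time reverses of each other.

\section{Summary}

We have shown that the variance bound for the qubit Otto engine is a special case of an ordering between the full distributions of work and heat. The ordering holds with the optimal constant $\eta_O$ for arbitrary driving, incomplete thermalization, surviving coherence and any number of cycles. For oscillators, spins and scale-invariant gases, the normalized work and heat are ordered in the same way under complete thermalization. With finite-time isochores, the oscillator obeys the variance bound when monitored and can violate it otherwise.

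These results use the structure of the working fluid, and we make no claim for arbitrary spectra. It remains open whether the monitored oscillator obeys the full convex ordering at incomplete thermalization.

\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\section*{Appendix A: A correlation inequality for fermionic Gaussian states}

Negative correlations are familiar in particle-conserving fermionic counting statistics \cite{Buttiker,Lyons}. Those results do not apply here, because the drive creates quanta, and pairing can make occupations positively correlated. We prove a weaker inequality that survives pairing. The induction is adapted from the argument of Feder and Mihail for balanced matroids \cite{Feder}.

A pure state $\psi$ of $L$ fermionic modes is \emph{Gaussian} if it is annihilated by an $L$-dimensional space of linear combinations of the $c_i$ and $c_i^\dagger$. Slater determinants are Gaussian, evolution under quadratic Hamiltonians preserves Gaussian states, and Gaussian states obey Wick's theorem \cite{Bravyi}.

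Measuring an occupation number also preserves Gaussian states. To see this, let $\gamma$ be $c_i$ or $c_i^\dagger$, with $\gamma\psi\ne0$. The annihilators of $\psi$ that anticommute with $\gamma$ form a space of dimension at least $L-1$. They annihilate $\gamma\psi$, and so does $\gamma$, which is not among them. Hence $\gamma\psi$ is Gaussian after normalization. The projectors $c_i^\dagger c_i$ and $c_ic_i^\dagger$ are products of two such operators.

\medskip
\noindent\textbf{Lemma 1.} \emph{Measure all occupations $n_i$ in a pure Gaussian state, and write $N_{\mathcal A}=\sum_{i\in\mathcal A}n_i$. For sets of modes $\mathcal A\subseteq\mathcal B$ and any nondecreasing function $g$,}
\be
\Cov[N_{\mathcal B},g(N_{\mathcal A})]\ge0 .
\ee

\noindent\emph{Proof.} Let $G_{ij}=\av{c_i^\dagger c_j}$, a Hermitian matrix with $0\le G\le1$. We have $\Cov[n_i,n_i]=G_{ii}-G_{ii}^2$. For $j\neq i$, Wick's theorem gives $\Cov[n_i,n_j]=|\av{c_ic_j}|^2-|G_{ij}|^2$. Therefore, for $i\in\mathcal B$,
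\be
\Cov[n_i,N_{\mathcal B}]\ge G_{ii}-\sum_{j=1}^L|G_{ij}|^2=(G-G^2)_{ii}\ge0 .
\label{single}
\ee

We use induction on the number of $i\in\mathcal A$ for which $n_i$ has nonzero variance. If there are none, $g=g(N_{\mathcal A})$ is constant and the claim is trivial. Otherwise, note that
\be
\sum_{i\in\mathcal A}\Cov[n_i,g]=\Cov[N_{\mathcal A},g(N_{\mathcal A})]\ge0,
\ee
because $g$ is nondecreasing. Occupations with zero variance contribute nothing to this sum. Hence some fluctuating $n_i$, with $i\in\mathcal A$, has $\Cov[n_i,g]\ge0$. Conditioning on this binary variable gives
\be
\Cov[N_{\mathcal B},g]=\sum_{b=0,1}P(n_i=b)\,\Cov[N_{\mathcal B},g\,|\,n_i=b]
+\frac{\Cov[n_i,N_{\mathcal B}]\,\Cov[n_i,g]}{\av{n_i^2}_c}.
\ee
Each conditional distribution is that of a Gaussian state with fewer fluctuating occupations in $\mathcal A$. The sum is thus nonnegative by the induction hypothesis. The last term is nonnegative by Eq.~(\ref{single}) and the choice of $i$. $\square$

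\medskip
\noindent\textbf{Lemma 2.} \emph{Let finitely many fermionic modes be initially occupied independently, with probabilities $f_i$. Let them evolve under a unitary $U$ generated by time-dependent quadratic Hamiltonians. Denote by $n_i$ and $n_i'$ the occupations measured before and after. For sets of modes $\mathcal H\subseteq\mathcal C$, define}
\be
J=\sum_{i\in\mathcal H}(n_i-n_i'),\qquad F=\sum_{i\in\mathcal C}(n_i'-n_i).
\ee
\emph{Then Eq.~(\ref{neg}) holds. If $f_i\le1/2$ for $i\in\mathcal C$ and $f_i=1/2$ otherwise, then also $\av F\ge0$.}

\medskip
\noindent\emph{Proof.} Give each mode a partner $\bar c_i$ on which $U$ does not act, and consider the Gaussian state
\be
\Psi=U\prod_i\Big(\sqrt{f_i}\,c_i^\dagger+\sqrt{1-f_i}\,\bar c_i^{\,\dagger}\Big)|0\rangle .
\ee
The probability of finding occupations $n_i'$ in the original modes and $1-n_i$ in their partners is
\be
|\langle n'|U|n\rangle|^2\prod_if_i^{n_i}(1-f_i)^{1-n_i}.
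\ee
This is the two-point measurement distribution. Let $\mathcal A$ consist of $\mathcal H$ and its partners, and $\mathcal B$ of $\mathcal C$ and its partners. Then $N_{\mathcal A}=|\mathcal H|-J$ and $N_{\mathcal B}=|\mathcal C|+F$. Lemma 1, applied to the nondecreasing function $x\mapsto-g(|\mathcal H|-x)$, gives Eq.~(\ref{neg}).

For the mean, write $U^\dagger c_iU=\sum_j(u_{ij}c_j+v_{ij}c_j^\dagger)$. The transformation is unitary on the span of the $c_j$ and $c_j^\dagger$, so every row and every column of the matrix $|u_{ij}|^2+|v_{ij}|^2$ sums to one. The row sums give $\av{n_i'}-\frac12=\sum_j(|u_{ij}|^2-|v_{ij}|^2)(f_j-\frac12)$. Modes outside $\mathcal C$ drop out, and
\be
\av F=\sum_{j\in\mathcal C}\Big(\frac12-f_j\Big)\Big[1-\sum_{i\in\mathcal C}\big(|u_{ij}|^2-|v_{ij}|^2\big)\Big].
\ee
Each square bracket is nonnegative because of the column sums. $\square$

\setcounter{equation}{0}
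\renewcommand{\theequation}{B\arabic{equation}}
\section*{Appendix B: Fermionic representation of the qubit Otto cycle}

We show that the counting statistics of the qubit are exactly of the form covered by Lemma 2.

\emph{Isochores.} Let $\mathcal E$ be the channel generated by Eq.~(\ref{master}) during one isochore. Weighting each net absorbed quantum by $e^{i\chi}$ replaces it by
\be
\mathcal E_\chi(\rho)=e^{i\chi\hat n/2}\,\mathcal E\big(e^{-i\chi\hat n/2}\rho\,e^{-i\chi\hat n/2}\big)\,e^{i\chi\hat n/2}.
\label{tilt}
\ee
Indeed, this substitution multiplies $\hat a^\dagger\rho\hat a$ by $e^{i\chi}$ and $\hat a\rho\hat a^\dagger$ by $e^{-i\chi}$, and leaves the other terms of the generator unchanged.

Equation (\ref{tilt}) also holds for a number-conserving collision with an ancilla whose occupation is measured before and after. The reason is that each Kraus operator changes $\hat n$ by the number of quanta that the ancilla loses. A collision that reproduces the channel therefore reproduces the counting statistics as well.

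For the qubit, an isochore of duration $t$ relaxes the excited population towards $f=(e^{\beta\omega}+1)^{-1}$ by the factor $\lambda=e^{-(\Gamma_\uparrow+\Gamma_\downarrow)t}$. It multiplies the coherence by $\sqrt\lambda$ and a phase. This is the free rotation followed by one partial-swap collision (cf.\ Ref.~\cite{Scarani}),
\be
V(\theta)=\exp[\theta(\sigma_+s_--\sigma_-s_+)],\qquad\cos\theta=\sqrt\lambda ,
\ee
with an ancilla qubit $s$ that is excited with probability $f$. Likewise, Eq.~(\ref{deph}) is produced by the collision $V(\theta)=\exp(i\theta\sigma_{\bf e}s_x)$, with $\sin^2\theta=\epsilon$ and a maximally mixed ancilla. A run is thus a finite sequence of qubit rotations and collisions, and each ancilla is used once.

\emph{Jordan--Wigner transformation.} We use an extra mode to make arbitrary qubit rotations quadratic, as is done for matchgate circuits \cite{Knill,Jozsa}. Label the ancillas $j=1,\dots,L$ in the order of use. Put $Z_j=1-2s_+^js_-^j$ and $\Pi=Z_1\cdots Z_L$. Add one more qubit, maximally mixed, with Pauli operators $\mu_x,\mu_y,\mu_z$. Define
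\be
c_j=Z_1\cdots Z_{j-1}s_-^j,\qquad \gamma_a=\mu_x\Pi\,\sigma_a\quad(a=x,y,z),\qquad\gamma_0=\mu_y\Pi .
\ee
The four $\gamma$ operators are Hermitian and square to one. They anticommute with each other and with all $c_j$ and $c_j^\dagger$. Hence the $c_j$, together with
\be
c_S=(\gamma_x-i\gamma_y)/2=\mu_x\Pi\,\sigma_-,\qquad d=(\gamma_z+i\gamma_0)/2,
\ee
are $L+2$ fermionic modes, and $c_S^\dagger c_S=\hat n$. After the first measurement, the initial state is a product state of these modes in which $d$ has occupation probability $1/2$.

We have $\sigma_z=-i\gamma_x\gamma_y$ and its cyclic permutations, so every qubit rotation has a quadratic generator. For the collisions, with $\gamma_{\bf e}=\mu_x\Pi\,\sigma_{\bf e}$,
\be
c_S^\dagger c_j=\sigma_+s_-^j\,S_j,\qquad
\gamma_{\bf e}(c_j-c_j^\dagger)=\sigma_{\bf e}s_x^j\,S_j,\qquad
S_j=\mu_xZ_{j+1}\cdots Z_L .
\ee
Replacing $\theta$ by $\theta S_j$ in the $j$th collision therefore makes its generator quadratic.

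This replacement changes no probability. The operator $\mu_x$ commutes with all the gates, so we may take the extra qubit to be in a random eigenstate of $\mu_x$. When collision $j$ occurs, the later ancillas are still in their initial number states. Thus $S_j=\pm1$ is a number fixed by the initial data. Both kinds of collision satisfy $V(-\theta)=Z_jV(\theta)Z_j$. Since ancilla $j$ is measured in the eigenbasis of $Z_j$ before and after its only collision, the amplitudes change at most by a sign.

Now apply Lemma 2. Let $\mathcal H$ be the hot ancillas, and let $\mathcal C$ consist of the hot ancillas, the cold ancillas and $c_S$. Then $J$ and $F$ are the variables of the main text. The remaining modes, $d$ and the dephasing ancillas, have $f_i=1/2$. This proves Eq.~(\ref{neg}), and also $\av F\ge0$ under the conditions of Result I. $\square$

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}
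\section*{Appendix C: Proof of the ordering for complete thermalization}

Different cycles are independent, and convex order is preserved under independent sums. It therefore suffices to treat one cycle. We measure energies in units of $\omega_\tau$ and put $r=\omega_0/\omega_\tau$. Then
\be
q_h=k_C-k_B,\qquad W=k_C-k_B-r(k_D-k_A),
\ee
and the pairs $(k_A,k_B)$ and $(k_C,k_D)$ are independent.

Let $m_c$ and $m_h$ be the cold and hot Gibbs averages of $\hat k$. By Eq.~(\ref{regress}), $\av{q_h}=m_h-\Q_1m_c$. For spin type we have $m_c,m_h\le0$, so $\av{q_h}>0$ forces $\Q_1>0$. For oscillator type $\Q_1\ge1$. In both cases we may define
\be
\alpha_h=1-r\Q_2,\qquad\alpha_c=1-r/\Q_1<1,\qquad\alpha=\min(\alpha_h,\alpha_c),
\ee
and then $\av W=\alpha_hm_h-\alpha_c\Q_1m_c$. For oscillator type $\alpha_h\le1-r\le\alpha_c$, and for spin type these inequalities are reversed. Consequently
\be
\alpha\av{q_h}-\av W=
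\begin{cases}
(\alpha_c-\alpha_h)\,\Q_1m_c&\text{(oscillator type)},\\
(\alpha_c-\alpha_h)\,m_h&\text{(spin type)}
\end{cases}
\ee
is nonnegative. In the engine regime this gives $\alpha\ge\av\eta>0$.

Next put $\xi_1=k_B-\Q_1k_A$ and $\xi_2=k_D-\Q_2k_C$. Each has zero mean conditionally on $k_A$, $k_C$ and the other. Repeated use of Eq.~(\ref{contract}) gives
\begin{align}
\delta W&=\alpha_h\delta k_C-(\alpha_c\Q_1\delta k_A+\xi_1)-r\xi_2\nonumber\\
&\succeq\alpha_h\delta k_C-(\alpha_c\Q_1\delta k_A+\xi_1)\nonumber\\
&\succeq\alpha_h\delta k_C-\alpha_c\delta k_B\nonumber\\
&\succeq\alpha(\delta k_C-\delta k_B)=\alpha\,\delta q_h .
\end{align}
The first step removes $\xi_2$. The second reduces the coefficient of $\xi_1$ from $1$ to $\alpha_c$ and uses $\delta k_B=\Q_1\delta k_A+\xi_1$. The third uses the independence of $k_C$ and $k_B$. This proves Eq.~(\ref{main3}), and Eq.~(\ref{main2}) follows as for the qubit. $\square$

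\setcounter{equation}{0}
\renewcommand{\theequation}{D\arabic{equation}}
\section*{Appendix D: Proof of the variance bound for the monitored oscillator}

The measured values of $\hat k$ form a Markov chain. Besides Eq.~(\ref{regress}), the master equation gives
\be
\av{k_C\,|\,k_B}=\lambda_hk_B+(1-\lambda_h)m_h,\qquad
\av{k_A^{\rm next}\,|\,k_D}=\lambda_ck_D+(1-\lambda_c)m_c ,
\ee
where $\lambda=e^{-(\Gamma_\downarrow-\Gamma_\uparrow)t}\in[0,1)$ for each isochore. Since $k>0$, a finite stationary mean requires $\Lambda=\Q_1\Q_2\lambda_h\lambda_c<1$. With sums running over the $M$ cycles,
\be
J=\sum(k_C-k_B),\qquad R=\sum(k_D-k_A),\qquad W=\omega_\tau(J-rR).
\ee

\emph{Means.} Solving the linear equations for the stationary means gives
\begin{align}
\av J&=\frac{M(1-\lambda_h)}{1-\Lambda}\big[(1-\Q_1\Q_2\lambda_c)m_h-\Q_1(1-\lambda_c)m_c\big],\\
\av R&=\frac{M(1-\lambda_c)}{1-\Lambda}\big[\Q_2(1-\lambda_h)m_h-(1-\Q_1\Q_2\lambda_h)m_c\big].
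\end{align}
The condition $\av J>0$ implies $\Q_1\Q_2\lambda_c<1$. Write $\av J=x-y$, where $x>0$ and $y>0$ are the terms proportional to $m_h$ and $m_c$. Then $\av R=\kappa_hx-\kappa_cy$, with
\be
\kappa_h=\frac{\Q_2(1-\lambda_c)}{1-\Q_1\Q_2\lambda_c}\ge\Q_2\ge1,\qquad
\kappa_c=\frac{1-\Q_1\Q_2\lambda_h}{\Q_1(1-\lambda_h)}\le1 .
\ee
It follows that $\kappa=\av R/\av J\ge\kappa_h$.

\emph{Fluctuations.} At each corner $\ell$ of the run, let $\xi_\ell$ be the measured value minus its conditional mean given the earlier values. At the first corner, $\xi_\ell=\delta k_A$. These variables are uncorrelated. Since all conditional means are affine,
\be
\delta J=\sum_\ell a_\ell\,\xi_\ell,\qquad\delta R=\sum_\ell b_\ell\,\xi_\ell .
\ee
Here $a_\ell$ and $b_\ell$ are the mean responses of $J$ and $R$ to a unit change of $k$ at corner $\ell$.

Put $s_m=\sum_{i=0}^{m-1}\Lambda^i$, so that $(1-\Lambda)s_m+\Lambda^m=1$. For a corner $A$ followed by $m\ge0$ cycles, and for the corners $D$, $C$, $B$ that precede it,
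\begin{align}
a_A&=-\Q_1(1-\lambda_h)s_m,& b_A&=-(1-\Q_1\Q_2\lambda_h)s_m,\nonumber\\
a_D&=\lambda_ca_A,& b_D&=1+\lambda_cb_A=(1-\lambda_c)s_m+\Lambda^m,\nonumber\\
a_C&=1+\Q_2a_D=(1-\Q_1\Q_2\lambda_c)s_m+\Lambda^m,& b_C&=\Q_2b_D,\nonumber\\
a_B&=\lambda_ha_C-1,& b_B&=\lambda_hb_C .
\end{align}
At $A$ we have $b_A=\kappa_ca_A$. At $D$ we have $a_D\le0\le b_D$. At $C$ we have $0<a_C\le1$ and $0\le b_C\le\kappa_ha_C$. At $B$ we have $a_B\le0\le b_B$. In every case $a_\ell b_\ell\le\kappa\,a_\ell^2$, and hence $\Cov[J,R]\le\kappa\av{J^2}_c$.

Finally, $\av\eta=1-r\kappa>0$ and $W/\omega_\tau=\av\eta J+r(\kappa J-R)$. The two terms have nonnegative covariance, so $\av{W^2}_c\ge\av\eta^2\av{q_h^2}_c$. $\square$

\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}
\section*{Appendix E: Violation for the unmonitored oscillator}

We use unit mass and the quadratures $X=\sqrt\omega\,x$, $P=p/\sqrt\omega$, where $\omega$ is the frequency of the relevant isochore. Then $\hat k=(X^2+P^2)/2$. The cold isochore is the channel of a beam splitter with transmissivity $1/3$ and a thermal ancilla $(X_b,P_b)$. By Eq.~(\ref{tilt}), it also has the counting statistics of that beam splitter. Starting from the quadratures $(X,P)$ at $C$, the strokes give
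\begin{align}
(X_D,P_D)&=\big(X/\sqrt2,\ \sqrt2\,P\big),\nonumber\\
(X_A,P_A)&=\sqrt{1/3}\,(X_D,P_D)+\sqrt{2/3}\,(X_b,P_b),\nonumber\\
(X_B,P_B)&=\big(P_A/2,\ -2X_A\big).
\end{align}

The hot isochore resets the oscillator, so successive blocks $C\to D\to A\to B$ are independent and identically distributed. For one block, let $J'=k_C-k_B$, let $R'$ be the number of quanta gained by the cold ancilla, and let $W'=\omega_\tau(J'-R'/2)$. The totals $J$ and $W$ of a run differ from sums over $M-1$ blocks by boundary terms of bounded mean and variance. The long-time values of $\av\eta$ and $\eta^{(2)}$ are therefore those of a single block.

The input state of a block commutes with the measured input occupations. Hence the first two moments of $J'$ and $W'$ equal those of the corresponding Heisenberg operators. Number conservation in the beam splitter gives $\hat R'=\hat k_D-\hat k_A$, and we find
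\be
\hat J'=\frac{X^2}{6}+\frac{5P^2}{12}+\cdots,\qquad
\hat R'=\frac{X^2}{6}+\frac{2P^2}{3}+\cdots,\qquad
\frac{\hat W'}{\omega_\tau}=\frac{X^2+P^2}{12}+\cdots .
\ee
The omitted terms each contain $X_b$ or $P_b$. As $m_h\to\infty$ at fixed $\beta_c$, their means are $O(1)$ and their second moments are $O(m_h)$.

In the hot Gibbs state, $X^2$ and $P^2$ each have mean $m_h$ and variance $2m_h^2$, and their symmetrized covariance is $O(1)$. To leading order in $m_h$,
\be
\av{J'}=\frac{7m_h}{12},\qquad\av{J'^2}_c=\frac{29m_h^2}{72},\qquad
\av{W'}=\frac{\omega_\tau m_h}{6},\qquad\av{W'^2}_c=\frac{\omega_\tau^2m_h^2}{36}.
\ee
Both means are positive, and the ratios give Eq.~(\ref{counter}). $\square$

\end{document}
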